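\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\Z{\mathbb Z}
\def\HH{\mathit{HH}}
\def\sK{\mathcal K}
\def\sL{\mathcal L}
\def\sA{\mathcal A}
\def\sB{\mathcal B}
\def\sS{\mathcal S}
\def\sX{\mathcal X}
\def\zk{\mathcal Z_{\mathcal K}}
\def\zl{\mathcal Z_{\mathcal L}}
\def\cH{\mathsf H}
\def\rH{\widetilde{\mathsf H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introglue}{Theorem~\ref{thm_simplex}}
\newtheorem*{introcycle}{Theorem~\ref{thm_cycle}}

\numberwithin{equation}{section}

\title[Double cohomology via Mayer--Vietoris]{Double cohomology of moment-angle
complexes via the Mayer--Vietoris sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13F55, 55N10, 57S12}
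\keywords{moment-angle complex, double cohomology, Mayer--Vietoris sequence}

\begin{document}

\begin{abstract}
Limonchenko, Panov, Song and Stanley computed the double cohomology $\HH^*(\zk)$
when $\sK$ is obtained by attaching a simplex along a face, and when $\sK$ is a
cycle. We read off both results from the unreduced Mayer--Vietoris sequence, with
no spectral sequences and no induction. The same argument covers all wedge
decomposable complexes and all connected sums of triangulated closed manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Double cohomology of $\zk$.}
The cohomology of the moment-angle complex $\zk$ of a simplicial complex $\sK$ is
the sum of the reduced cohomology groups of all full subcomplexes $\sK_I$.
Limonchenko, Panov, Song and Stanley~\cite{LPSS} observed that the alternating sum
of the restriction maps is a differential on this sum. Its homology is the
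\emph{double cohomology} $\HH^*(\zk)$, a bigraded abelian group.

\subsection*{Computations of $\HH^*(\zk)$.}
The purpose of this note is to give a short proof of the two main computations
of~\cite{LPSS}, which are Theorems~6.7 and~7.2 there.

\smallskip
\noindent\textbf{(1)} Attaching a simplex.

\begin{introglue}
Let $\sK=\sK'\cup_\sigma\Delta^n$, where $\sK'$ is any nonempty simplicial complex
and $\sigma\in\sK'$ is a face of $\Delta^n$ other than $\Delta^n$ itself, with
$\sigma=\varnothing$ allowed. Unless $\sK$ is a simplex, $\HH^*(\zk)$ is the sum of
two copies of $\Z$, in bidegrees $(0,0)$ and $(-1,4)$.
\end{introglue}

The proof never uses that the attached complex is a simplex. It therefore also
gives the extension to wedge decomposable complexes due to Stanley and
Valenzuela Ruiz~\cite{SV}, see Theorem~\ref{thm_wedge}.

\smallskip
\noindent\textbf{(2)} Cycles.

\begin{introcycle}
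For a cycle $\sL$ with $m\ge4$ vertices, $\HH^*(\zl)$ is the sum of four copies of
$\Z$, in bidegrees $(0,0)$, $(-1,4)$, $(-m+3,2(m-2))$ and $(-m+2,2m)$.
\end{introcycle}

This proof extends to connected sums of manifolds, see Theorem~\ref{thm_sum}.

\subsection*{Method and earlier work}
In both cases we write the complex as a union of two subcomplexes, each of which
misses a vertex, and take the Mayer--Vietoris sequence in \emph{unreduced}
cohomology. The missing vertices make the terms coming from the two subcomplexes
and from their intersection acyclic for the second differential. The remaining
terms are then visible at once. The classes in bidegrees $(0,0)$ and $(-1,4)$
appear only at the end, on returning to reduced cohomology.

In~\cite{LPSS}, result \textbf{(1)} is proved by a spectral sequence for a disjoint
point, a second spectral sequence for a simplex attached along a facet, and an
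induction. Result \textbf{(2)} is deduced from \textbf{(1)} by comparing the cycle
with an auxiliary complex, once in cohomology and once in homology, and the
pentagon is computed separately.

The closest argument to ours is that of~\cite{SV}, from which we take the idea of
combining a Mayer--Vietoris sequence with vanishing in the presence of a ghost
vertex. That paper works with reduced homology and arrives at a union of two
simplices, for which it invokes \textbf{(1)}. So it does not reprove \textbf{(1)},
and it does not treat cycles. The unreduced theory, in its homological form, is the
$0$-degree \"uberhomology. Caputi, Celoria and Collari compared it with double
homology in~\cite{CCC2}, and Valenzuela Ruiz completed the comparison
in~\cite{V2}. Its $H_0$ part was computed for cycles in~\cite{CCC1}, by algebraic
Morse theory.

Thus the lemmas of Section~\ref{sec_tech} are known, and we prove each of them in a
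few lines. Our contribution is the observation that, applied to the unreduced
Mayer--Vietoris sequence, they already yield both theorems. From~\cite{LPSS} we use
only the definition of $\HH^*(\zk)$.

\subsection*{Outline}
Section~\ref{sec_prel} fixes the notation and Section~\ref{sec_tech} contains three
lemmas. Results \textbf{(1)} and \textbf{(2)} are proved in
Sections~\ref{sec_glue} and~\ref{sec_cycle}. Section~\ref{sec_further} treats
connected sums and is not needed for the rest.

\section{Preliminaries}\label{sec_prel}

Throughout, $\sK$ is a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$,
$m\ge1$. As in~\cite{LPSS}, every element of $[m]$ is a vertex of~$\sK$. A
subcomplex $\sX\subset\sK$ may of course miss some vertices. For $I\subset[m]$ we
put $\sX_I=\{\tau\in\sX\colon\tau\subset I\}$. We identify a simplex with the
complex of its faces. Cohomology has integer coefficients. For the empty complex
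$H^*=0$, while $\widetilde H^*$ is a single $\Z$ in degree~$-1$.

A \emph{cube} $F$ is a contravariant functor from the poset of subsets of $[m]$ to
abelian groups. We write $x\mapsto x|_J$ for the map $F(I)\to F(J)$, $J\subset I$.
A cube defines a chain complex by
\[
  C_\ell(F)=\bigoplus_{|I|=\ell}F(I),\qquad
  \partial x=\sum_{i\in I}(-1)^{\#\{j\in I\colon j<i\}}\,x|_{I\setminus\{i\}}
  \quad\text{for }x\in F(I),
\]
where $\partial^2=0$ for the same reason as for the simplicial boundary. Let
$h_\ell(F)$ denote its homology, and call $F$ \emph{acyclic} if $h_*(F)=0$. A
sequence of cubes is \emph{exact} if it is exact at each~$I$. A short exact
sequence of cubes gives one of chain complexes, and hence a long exact sequence of
the groups~$h_*$.

Each subcomplex $\sX\subset\sK$ defines cubes
\[
  \cH^p_\sX\colon I\mapsto H^p(\sX_I),\qquad
  \rH^p_\sX\colon I\mapsto\widetilde H^p(\sX_I).
\]
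The Hochster decomposition~\cite[\S4.5]{BP} identifies $H^{-k,2\ell}(\zk)$ with
$C_\ell(\rH^{p}_\sK)$ for $p=\ell-k-1$, and the differential $d'$
of~\cite[\S3.2]{LPSS} is defined to be $(-1)^{p+1}\partial$. So the definition of
double cohomology reads
\begin{equation}\label{eq_def}
  \HH^{-k,2\ell}(\zk)=h_\ell\bigl(\rH^{\,\ell-k-1}_\sK\bigr).
\end{equation}

Suppose that $\sK=\sA\cup\sB$ and $\sS=\sA\cap\sB$. Then $\sK_I=\sA_I\cup\sB_I$ and
$\sS_I=\sA_I\cap\sB_I$. The Mayer--Vietoris sequences of these unions are natural
in~$I$, so they form an exact sequence of cubes
\begin{equation}\label{eq_MV}
  0\to\cH^0_\sK\to\cH^0_\sA\oplus\cH^0_\sB\to\cH^0_\sS\to
  \cH^1_\sK\to\cH^1_\sA\oplus\cH^1_\sB\to\cH^1_\sS\to\cdots.
\end{equation}

\section{Techniques for computing with cubes}\label{sec_tech}

The first lemma is an instance of a standard property of cubes~\cite[\S3.4]{Kh};
compare also~\cite[Theorem~4.2]{SV}.

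\begin{lemma}\label{lem_ghost}
If a subcomplex $\sX\subset\sK$ misses a vertex $v$, then $\cH^p_\sX$ is acyclic
for all~$p$.
\end{lemma}

\begin{proof}
Write $C_*(\cH^p_\sX)=P\oplus Q$, where $P$ collects the summands with $v\in I$ and
$Q$ those with $v\notin I$. Since $\sX_I=\sX_{I\setminus\{v\}}$, the component
$\rho\colon P\to Q$ of $\partial$ is a sum of maps $\pm\mathrm{id}$, and is
bijective. Let $z$ be a cycle, with $Q$-component~$y$. The cycle
$z-\partial\rho^{-1}y$ lies in $P$, so it is in the kernel of $\rho$ and is zero.
\end{proof}

The second is the usual shift of dimension.

\begin{lemma}\label{lem_shift}
If $0\to F\to X\to Y\to G\to0$ is an exact sequence of cubes with $X$ and $Y$
acyclic, then $h_\ell(F)\cong h_{\ell+2}(G)$ for all~$\ell$. In particular, $F$ is
acyclic if $G=0$.
\end{lemma}

\begin{proof}
Let $N$ be the image of $X\to Y$. The long exact sequences of $0\to F\to X\to N\to0$
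and $0\to N\to Y\to G\to0$ give $h_\ell(F)\cong h_{\ell+1}(N)\cong h_{\ell+2}(G)$.
\end{proof}

The third returns from unreduced to reduced cohomology. The argument is that
of~\cite[Theorem~3.1]{V2}.

\begin{lemma}\label{lem_reduce}
If $h_1(\cH^0_\sK)=0$, then
\[
  \HH^{-k,2\ell}(\zk)\cong h_\ell\bigl(\cH^{\,\ell-k-1}_\sK\bigr)\oplus
  \begin{cases}
    \Z&\text{if }(-k,2\ell)=(0,0)\text{ or }(-1,4),\\
    0&\text{in all other bidegrees.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
By~\eqref{eq_def} we must compare $\rH^p_\sK$ with $\cH^p_\sK$, and these differ
only for $p=-1$ and $p=0$. The cube $\cH^{-1}_\sK$ is zero, while $\rH^{-1}_\sK$ is
a single $\Z$ at $I=\varnothing$. This is the summand in bidegree $(0,0)$.

For $p=0$, the constant functions give an exact sequence
$0\to E\to\cH^0_\sK\to\rH^0_\sK\to0$, where $E(I)=\Z$ for $I\ne\varnothing$ and
$E(\varnothing)=0$. Now $C_*(E)$ is the simplicial chain complex of $\Delta^{m-1}$
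shifted up by one, so its only homology is $h_1(E)=\Z$. By hypothesis the map
$h_*(E)\to h_*(\cH^0_\sK)$ is then zero, and we get exact sequences
\[
  0\to h_\ell(\cH^0_\sK)\to h_\ell(\rH^0_\sK)\to h_{\ell-1}(E)\to0 .
\]
They split because $h_*(E)$ is free. The last term is $\Z$ for $\ell=2$, which is
bidegree $(-1,4)$, and is zero for all other~$\ell$.
\end{proof}

\section{The case of a union along a simplex}\label{sec_glue}

\begin{theorem}\label{thm_wedge}
Let $\sK=\sA\cup\sB$, where $\sA\cap\sB$ is a simplex $\sigma$, possibly empty,
which is equal to neither $\sA$ nor~$\sB$. Then $\HH^*(\zk)$ is the sum of two
copies of $\Z$, in bidegrees $(0,0)$ and $(-1,4)$.
\end{theorem}

\begin{proof}
Each of $\sA$ and $\sB$ has a vertex outside $\sigma$, which the other one misses.
By Lemma~\ref{lem_ghost}, the cubes $\cH^p_\sA$, $\cH^p_\sB$ and $\cH^p_\sigma$ are
acyclic. Every $\sigma_I$ is a simplex or is empty, so $H^*(\sigma_I)$ consists of
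constant functions in degree zero, and these extend to~$\sA_I$.
Hence~\eqref{eq_MV} breaks into exact sequences
\[
  0\to\cH^p_\sK\to\cH^p_\sA\oplus\cH^p_\sB\to\cH^p_\sigma\to0 .
\]
By Lemma~\ref{lem_shift} every $\cH^p_\sK$ is acyclic, and Lemma~\ref{lem_reduce}
gives the result.
\end{proof}

\begin{theorem}\label{thm_simplex}
Let $\sK=\sK'\cup_\sigma\Delta^n$, where $\sK'$ is any nonempty simplicial complex
and $\sigma\in\sK'$ is a face of $\Delta^n$ other than $\Delta^n$ itself, with
$\sigma=\varnothing$ allowed. Unless $\sK$ is a simplex, $\HH^*(\zk)$ is the sum of
two copies of $\Z$, in bidegrees $(0,0)$ and $(-1,4)$.
\end{theorem}

\begin{proof}
If $\sK'=\sigma$, then $\sK=\Delta^n$. Otherwise Theorem~\ref{thm_wedge} applies
with $\sA=\sK'$ and $\sB=\Delta^n$.
\end{proof}

The computation for chordal graphs in~\cite[Theorem~6.8]{LPSS} is a special case.

\begin{corollary}
If $\sK$ is the clique complex of a chordal graph that is not complete, then
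$\HH^*(\zk)$ is the sum of two copies of $\Z$, in bidegrees $(0,0)$ and $(-1,4)$.
\end{corollary}

\begin{proof}
By Dirac's theorem~\cite{Di}, a chordal graph has a vertex $v$ whose neighbours
form a clique~$\sigma$. Then $\sK$ is obtained from $\sK_{[m]\setminus\{v\}}$ by
attaching the simplex $\sigma\cup\{v\}$ along~$\sigma$.
\end{proof}

\section{The case of a cycle}\label{sec_cycle}

\begin{theorem}\label{thm_cycle}
For a cycle $\sL$ with $m\ge4$ vertices, $\HH^*(\zl)$ is the sum of four copies of
$\Z$, in bidegrees $(0,0)$, $(-1,4)$, $(-m+3,2(m-2))$ and $(-m+2,2m)$.
\end{theorem}

\begin{proof}
Cut $\sL$ at two non-adjacent vertices into paths $\sA$ and $\sB$, and let
$\sS=\sA\cap\sB$. Each path misses the interior vertices of the other, so
$\cH^0_\sA$, $\cH^0_\sB$ and $\cH^0_\sS$ are acyclic by Lemma~\ref{lem_ghost}. A
proper subcomplex of $\sL$ has no cohomology in positive degrees.
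Hence~\eqref{eq_MV} reduces to
\[
  0\to\cH^0_\sL\to\cH^0_\sA\oplus\cH^0_\sB\to\cH^0_\sS\to\cH^1_\sL\to0,
\]
and $\cH^1_\sL$ is a single $\Z$ at $I=[m]$. By Lemma~\ref{lem_shift}, the only
nonzero groups $h_\ell(\cH^p_\sL)$ are
\[
  h_{m-2}(\cH^0_\sL)\cong h_m(\cH^1_\sL)=\Z .
\]
Their bidegrees are $(-m+3,2(m-2))$ and $(-m+2,2m)$. Since $m-2\ne1$,
Lemma~\ref{lem_reduce} applies and adds the other two summands.
\end{proof}

\section{A further observation: connected sums}\label{sec_further}

Let $\sK_1$ and $\sK_2$ be triangulated closed connected $n$-manifolds, $n\ge1$.
Delete one $n$-simplex from each, keeping its boundary, and call the resulting
complexes $\sA$ and~$\sB$. Identifying the two boundaries gives a \emph{connected
sum} $\sK=\sA\cup\sB$, with $\sS=\sA\cap\sB=\partial\Delta^n$. It is again a closed
connected $n$-manifold. For $n=1$ these are the cycles with at least four vertices,
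and the proof of Theorem~\ref{thm_cycle} works for all~$n$. For related
computations on triangulated spheres, see~\cite{V1}.

\begin{theorem}\label{thm_sum}
Let $\sK$ be a connected sum as above, with $m$ vertices. Then $\HH^*(\zk)$ is the
sum of two copies of $\Z$, in bidegrees $(0,0)$ and $(-1,4)$, and two copies of
$H^n(\sK)$, in bidegrees $(-m+n+2,2(m-2))$ and $(-m+n+1,2m)$.
\end{theorem}

\begin{proof}
A closed $n$-manifold has at least $n+2$ vertices, so each of $\sA$ and $\sB$ has a
vertex that the other misses, and $m\ge n+3$. By Lemma~\ref{lem_ghost}, all the
cubes $\cH^p_\sA$, $\cH^p_\sB$ and $\cH^p_\sS$ are acyclic.

Next, $H^n(\sX)=0$ for every proper subcomplex $\sX\subset\sK$. Indeed, the
cochains dual to two adjacent $n$-simplices of $\sK$ are cohomologous up to sign.
By connectedness this holds for any two $n$-simplices, and one of them can be
chosen outside~$\sX$. So all these cochains restrict to coboundaries on~$\sX$. It
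follows that $\cH^n_\sA=\cH^n_\sB=0$, and that $\cH^n_\sK$ is a single copy of
$H^n(\sK)$ at $I=[m]$.

Every $\sS_I$ is empty, a simplex or an $(n-1)$-sphere. So in degrees $p\le n-2$
its cohomology consists of constant functions, which extend to~$\sA_I$.
Hence~\eqref{eq_MV} breaks into the exact sequences
\begin{gather*}
  0\to\cH^p_\sK\to\cH^p_\sA\oplus\cH^p_\sB\to\cH^p_\sS\to0\qquad(p\le n-2),\\
  0\to\cH^{n-1}_\sK\to\cH^{n-1}_\sA\oplus\cH^{n-1}_\sB\to\cH^{n-1}_\sS
  \to\cH^n_\sK\to0 .
\end{gather*}
By Lemma~\ref{lem_shift}, the only nonzero groups $h_\ell(\cH^p_\sK)$ are
$h_{m-2}(\cH^{n-1}_\sK)\cong h_m(\cH^n_\sK)=H^n(\sK)$. As $m-2\ne1$,
Lemma~\ref{lem_reduce} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
V.~M.~Buchstaber and T.~E.~Panov, \emph{Toric Topology}, Math. Surveys Monogr.
204, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{CCC1}
L.~Caputi, D.~Celoria and C.~Collari, \emph{Categorifying connected domination via
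graph \"uberhomology}, arXiv:2201.00721.

\bibitem{CCC2}
L.~Caputi, D.~Celoria and C.~Collari, \emph{Bridging between \"uberhomology and
double homology}, arXiv:2406.18778.

\bibitem{Di}
G.~A.~Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg
\textbf{25} (1961), 71--76.

\bibitem{Kh}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J.
\textbf{101} (2000), 359--426.

\bibitem{LPSS}
I.~Limonchenko, T.~Panov, J.~Song and D.~Stanley, \emph{Double cohomology of
moment-angle complexes}, Adv. Math. \textbf{432} (2023), 109274; arXiv:2112.07004.

\bibitem{SV}
D.~Stanley and C.~G.~Valenzuela Ruiz, \emph{Double homology and wedge-decomposable
simplicial complexes}, arXiv:2308.15702.

\bibitem{V1}
C.~G.~Valenzuela Ruiz, \emph{Sphere triangulations and their double homology},
arXiv:2405.00990.

\bibitem{V2}
C.~G.~Valenzuela Ruiz, \emph{Double, \"uber and poset homology}, arXiv:2510.10424.

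\end{thebibliography}

\end{document}
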